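# Monotone Functions of Maximal Noise Sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how sensitive a monotone Boolean function of $n$ bits can be to noise that flips each bit with probability $\varepsilon$. For all $n$ and all $\varepsilon\in(0,1/2)$, we show that the least possible noise stability has order $(1-2\varepsilon)\ln^2(2+\varepsilon\sqrt n)/(1+\varepsilon\sqrt n)^2$. This order is attained by explicit, exactly balanced monotone circuits of polynomial size. The result closes the two logarithmic gaps left by Mossel and O'Donnell (2003) and gives an efficiently computable version of Talagrand's random DNF.

## 1 Introduction

The theory of noise stability asks how often a binary decision survives random errors in its inputs. One extreme is well understood: among balanced rules in which no input has much influence, majority is asymptotically the most stable (Mossel, O'Donnell and Oleszkiewicz, 2010). The other extreme is trivial for arbitrary rules, since parity is the least stable. It becomes a real problem when the rule must be *monotone*, so that more support for an outcome never works against it.

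Unstable monotone functions are useful. They replace parity in hardness amplification within NP, and they supply hard instances for learning and property testing. These uses raise two questions. How unstable can a monotone function be at a given noise rate? And can the extremal functions be computed efficiently?

Mossel and O'Donnell (2003) answered both questions up to logarithmic factors. Constant noise sensitivity requires a noise rate of order at least $n^{-1/2}$. They reached this rate non-constructively, using a random formula of Talagrand (1996) that has $2^{\sqrt n}$ terms. Their explicit function, a recursive majority with growing arities, needs the larger rate $n^{-1/2}(\log n)^{0.3257\ldots}$. They also studied how close to $1/2$ the noise sensitivity can be at a constant noise rate, and there too their bounds differ by logarithmic factors.

Our first main theorem removes both gaps. It determines the least stability of a monotone function up to an absolute constant at every noise rate, and it attains that stability with explicit polynomial-size monotone circuits. Our second main theorem concerns the range $n^{-1/2}\ll\varepsilon\ll1$, where it locates the least stability within a factor $4\ln^2 2<1.93$. We do not determine the exact leading constant.

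The obstacle to an efficient construction is that Talagrand's formula needs exponentially many terms, almost all pairs of which overlap very little. We take the terms to be the cycles of a layered graph of polynomial size, so that matrix multiplication searches through all of them at once. Each edge of the graph reads a few input bits, selected by residues modulo primes. These cycles overlap about as little as random terms do, and a correlation inequality turns that fact into a bound on stability.

**Related Literature.** Noise sensitivity was introduced by Benjamini, Kalai and Schramm (1999). The classical unstable monotone functions are tribes and recursive majority (Ben-Or and Linial, 1985). The closest work to ours is Mossel and O'Donnell (2003), and we know of no later result that closes either of its gaps. Our lower bound combines standard Fourier facts with the theorem of Kahn, Kalai and Linial (1988). We claim novelty only for the matching upper bound.

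O'Donnell (2004) tied the stability of monotone functions to hardness amplification. Healy, Vadhan and Viola (2006) went beyond the limits of that method by feeding the function pseudorandom inputs, whereas our inputs are independent throughout. Variants of Talagrand's formula underlie lower bounds for learning (Blais et al., 2015), for testing monotonicity (Belovs and Blais, 2016), and for estimating noise sensitivity (Rubinfeld and Vasilyan, 2019). All of these use random formulas.

Our construction borrows several ideas. Benjamini, Schramm and Wilson (2005) used open cycles in a wrapped layered graph to build functions whose bits are rarely read. There, every edge has its own bit. Here, polynomially many edges share the same bits, which lets a cycle contain order $\sqrt n$ variables. In coding terms, our cycles form a tail-biting trellis (Ma and Wolf, 1986) whose edges are labeled by a Chinese remainder code (Goldreich, Ron and Sudan, 2000). Replacing random sets by designs goes back to Nisan and Wigderson (1994). Meka (2017) combined such a replacement with Janson's inequality to construct resilient functions. Our covariance bound is in the spirit of Newman (1980).

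## 2 Model

### 2.1 Monotone Functions

A function $f:\{0,1\}^n\to\{0,1\}$ is *monotone* if $x\le x'$ coordinatewise implies $f(x)\le f(x')$. We write $F=2f-1$ for its $\pm1$ version. Inputs are uniformly distributed, and $f$ is *balanced* if $\mathsf E[F]=0$.

A *monotone circuit* uses AND and OR gates of fan-in two. A family of functions is *explicit* if a deterministic algorithm, given $n$ and any rational parameters, outputs a monotone circuit for the function in time polynomial in $n$ and the length of the parameters.

### 2.2 Noisy Inputs

Fix $\varepsilon\in(0,1/2)$ and put $\rho=1-2\varepsilon$. Let $x$ be uniform, and obtain $y$ by flipping each bit of $x$ independently with probability $\varepsilon$. The *noise sensitivity* and *noise stability* of $f$ are

$$
\mathsf{NS}_\varepsilon[f]=\mathsf P\big(f(x)\ne f(y)\big),\qquad
\mathsf{Stab}_\rho[f]=\mathsf E[F(x)F(y)]=1-2\,\mathsf{NS}_\varepsilon[f].
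$$

### 2.3 Quantities of Interest

We study

$$
\sigma(n,\varepsilon)=\min\big\{\mathsf{Stab}_\rho[f]: f \text{ is monotone on } n \text{ bits}\big\}.
$$

The largest noise sensitivity of a monotone function is then $(1-\sigma(n,\varepsilon))/2$.

**Notation 1.** We normalize the noise rate as $u=\varepsilon\sqrt n$, and define

$$
g(u)=\left(\frac{\ln(2+u)}{1+u}\right)^2 .
$$

For $0<u'\le u$ we have $(1+u)/(1+u')\le u/u'$, and hence

$$
g(u')\le (u/u')^2\,g(u). \tag{2.1}
$$

## 3 Main Results

### 3.1 Noise Rate and Stability

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $\varepsilon\in(0,1/2)$,*

$$
c\,\rho\,g(u)\le\sigma(n,\varepsilon)\le C\,\rho\,g(u).
$$

*The upper bound is attained by an explicit balanced function, whose monotone circuit has size $O(n^7)$ and depth $O(\log^2 n)$.*

At a constant noise rate, the theorem gives a least stability of order $\ln^2 n/n$. At the other end of the range, it gives explicit functions with noise sensitivity arbitrarily close to $1/2$ at rate $O(n^{-1/2})$. The first corollary states the tradeoff in terms of a target sensitivity.

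**Corollary 1.** *There are absolute constants $c',C'>0$ with the following property. Let $0<\delta\le1/4$, and suppose that $\varepsilon_\delta:=\ln(1/\delta)/\sqrt{\delta n}$ is at most $c'$. Then no monotone function has $\mathsf{NS}_\varepsilon\ge\frac12-\delta$ at a rate $\varepsilon<c'\varepsilon_\delta$. The function of Theorem 1 has $\mathsf{NS}_\varepsilon\ge\frac12-\delta$ at the rate $\varepsilon=C'\varepsilon_\delta$.*

The construction also makes Talagrand's original example explicit. A coordinate is *pivotal* at $x$ if flipping it changes $f(x)$.

**Corollary 2.** *For all large $n$, there is an explicit monotone function for which at least $30\%$ of the inputs have $\Omega(\sqrt n)$ pivotal coordinates.*

### 3.2 The Leading Constant

**Theorem 2.** *If $\varepsilon\to0$ and $u\to\infty$, then*

$$
(1-o(1))\left(\frac{\ln u}{u}\right)^2\le\sigma(n,\varepsilon)\le\big(4\ln^2 2+o(1)\big)\left(\frac{\ln u}{u}\right)^2 .
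$$

*The upper bound is attained by an explicit function.*

Section 4 derives the constraint that monotonicity places on stability. Section 5 presents the construction and the inequality used to analyze it. We prove the theorems in Section 6. In Section 7 we turn to events of small probability, for which the two constants merge. The overlap computation and the proofs of the corollaries are in the appendix.

## 4 Stability Forced by Monotonicity

We recall some standard facts (O'Donnell, 2014, Chapter 2). Every $\phi:\{0,1\}^n\to\mathbb R$ has an expansion $\phi=\sum_S\hat\phi(S)\prod_{i\in S}(2x_i-1)$, and

$$
\mathsf E[\phi(x)\phi(y)]=\sum_{S}\rho^{|S|}\hat\phi(S)^2. \tag{4.1}
$$

Let $\partial_i\phi(x)=\phi(x^{i\to1})-\phi(x^{i\to0})$, where $x^{i\to b}$ is $x$ with coordinate $i$ set to $b$. Differentiating (4.1) gives

$$
\frac{d}{d\rho}\,\mathsf E[\phi(x)\phi(y)]=\frac14\sum_{i=1}^n\mathsf E[\partial_i\phi(x)\,\partial_i\phi(y)]. \tag{4.2}
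$$

The influence $\mathsf{Inf}_i[f]$ is the probability that coordinate $i$ is pivotal. The total influence satisfies $I=\sum_i\mathsf{Inf}_i[f]=\sum_S|S|\hat F(S)^2$. If $f$ is monotone, then $\mathsf{Inf}_i[f]=\hat F(\{i\})$.

**Proposition 1.** *Let $f$ be monotone and put $z=\mathsf{Stab}_\rho[f]^{-1/2}\ge1$. Then*

$$
z\ln z\le\theta:=\frac{\sqrt n\,\ln(1/\rho)}{2\sqrt\rho}.
$$

*Proof.* The weights $\hat F(S)^2$ sum to one, so Jensen's inequality gives $\mathsf{Stab}_\rho[f]\ge\rho^{I}$. Equivalently, $I\ge2\ln z/\ln(1/\rho)$. Keeping only the singletons in (4.1) and applying Cauchy–Schwarz,

$$
\mathsf{Stab}_\rho[f]\ge\rho\sum_i\mathsf{Inf}_i[f]^2\ge\rho I^2/n. \tag{4.3}
$$

Thus $1/z\ge I\sqrt{\rho/n}$. Substituting the lower bound on $I$ proves the claim. ∎

A function with small total influence is stable for that reason. A monotone function with large total influence is correlated with the sum of its inputs, and is stable for this second reason. Our construction balances the two effects.

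## 5 Noise in a Monotone DNF

### 5.1 A Covariance Inequality

Consider a finite family of terms $T_v$, each the product of $w\ge1$ distinct variables. Let $N=\sum_vT_v$ and $f=\mathbf 1\{N\ge1\}$. Define

$$
\lambda=\mathsf E[N],\qquad
R=\sum_{v\ne v'}\mathsf{Cov}\big(T_v(x),T_{v'}(x)\big),\qquad
h=\mathsf P(f=0),\qquad
\eta=\max_i\mathsf{Inf}_i[f].
$$

Sums over $v\ne v'$ run over ordered pairs. We use two published inequalities.

- *The FKG inequality* (Fortuin, Kasteleyn and Ginibre, 1971). Suppose that a positive probability measure $P$ on a Boolean cube satisfies $P(a\vee b)P(a\wedge b)\ge P(a)P(b)$ for all $a,b$. Then any two increasing functions have nonnegative covariance.
- *Janson's inequality* (Janson, Łuczak and Ruciński, 1990). We have $\mathsf P(N=0)\le e^{-\lambda+\Delta/2}$, where $\Delta$ is the sum of $\mathsf E[T_vT_{v'}]$ over ordered pairs $v\ne v'$ that share a variable.

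**Proposition 2.** *In this setting,*

$$
e^{-\lambda/(1-2^{-w})}\le h\le e^{-\lambda+R}, \tag{5.1}
$$

*and*

$$
\mathsf{Stab}_\rho[f]\le(1-2h)^2+4(h^2+\eta)\Big(\exp\big\{\lambda(1-\varepsilon)^w+\rho R\big\}-1\Big). \tag{5.2}
$$

*Proof.* There are $\lambda2^w$ terms, so FKG gives $h\ge(1-2^{-w})^{\lambda2^w}$. This implies the lower bound in (5.1). If two terms share a variable, then $\mathsf E[T_vT_{v'}]\ge2\cdot4^{-w}$, and therefore $\mathsf E[T_vT_{v'}]\le2\,\mathsf{Cov}(T_v,T_{v'})$. Hence $\Delta\le2R$, and Janson's inequality gives the upper bound.

For (5.2), define the following functions of $\rho\in[0,1)$:

$$
H(\rho)=\mathsf P\big(f(x)=f(y)=0\big),\qquad V(\rho)=\mathsf{Cov}\big(N(x),N(y)\big).
$$

If $i$ is pivotal at $x$, then no term holds at $x^{i\to0}$ and some term holds at $x^{i\to1}$. Thus $0\le\partial_if(x)\le(1-f(x^{i\to0}))\,\partial_iN(x)$. It follows that $\partial_if(x)\,\partial_if(y)\le A_iB_i$, where

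$$
A_i=\big(1-f(x^{i\to0})\big)\big(1-f(y^{i\to0})\big),\qquad B_i=\partial_iN(x)\,\partial_iN(y).
$$

As functions of $(x,y)$, $A_i$ is decreasing and $B_i$ is increasing and nonnegative. The law of each pair $(x_j,y_j)$ satisfies the FKG condition because $\rho\ge0$, and so does the product of these laws. Hence $\mathsf E[A_iB_i]\le\mathsf E[A_i]\,\mathsf E[B_i]$.

Each of the events $f(x^{i\to0})\ne f(x)$ and $f(y^{i\to0})\ne f(y)$ has probability $\mathsf{Inf}_i[f]/2$. So $\mathsf E[A_i]\le H(\rho)+\eta$. Applying (4.2) to $1-f$ and to $N$ yields

$$
H'(\rho)\le\big(H(\rho)+\eta\big)V'(\rho).
$$

Since $H(0)=h^2$ and $V(0)=0$, integration gives

$$
H(\rho)-h^2\le(h^2+\eta)\big(e^{V(\rho)}-1\big).
$$

Let $k(v,v')$ be the number of variables shared by $T_v$ and $T_{v'}$. Then

$$
V(\rho)=4^{-w}\sum_{v,v'}\big((1+\rho)^{k(v,v')}-1\big).
$$

The diagonal of this sum is at most $\lambda\big(\frac{1+\rho}{2}\big)^w=\lambda(1-\varepsilon)^w$. The off-diagonal part is convex in $\rho$, vanishes at $0$, and equals $R$ at $1$. It is therefore at most $\rho R$. The identity $\mathsf{Stab}_\rho[f]=(1-2h)^2+4(H(\rho)-h^2)$ completes the proof. ∎

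For independent, uniformly random terms, $R$ is about $\lambda^2w^2/n$ on average when $\log n\ll w\ll\sqrt n$. We now match this value with terms that can be searched efficiently.

### 5.2 The Cycle Function

Fix $\lambda_0\in(0,\ln2]$ and let $n$ be large. Put $L=\lceil2\log_2n\rceil$ and $Q=2^L$, so that $n^2\le Q<2n^2$. Let $Q_0$ be an integer within distance $1$ of $\lambda_0Q$. Choose an integer $r$ such that

$$
r\ge2\qquad\text{and}\qquad w:=rL\le\sqrt n/2, \tag{5.3}
$$

and write $\xi=w^2/n\le1/4$. All asymptotic estimates in this subsection hold as $n\to\infty$, uniformly in $r$.

Let $p_1,\dots,p_L$ be the $L$ largest primes not exceeding $n/w$. Since $n/w\ge2\sqrt n$ and $L=O(\log n)$, the prime number theorem gives

$$
p_j=(1-o(1))\,n/w\quad\text{for all } j. \tag{5.4}
$$

In particular, every $p_j$ is odd and larger than $\sqrt n$.

We use variables $x_{t,j,s}$, indexed by $t\in\{1,\dots,r\}$, $j\in\{1,\dots,L\}$ and $s\in\mathbb Z/p_j\mathbb Z$. There are $r\sum_jp_j\le n$ of them. Any remaining input bits are ignored.

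**Definition 1.** Take $r$ layers, each a copy of $\{0,\dots,Q-1\}$, and read layer indices modulo $r$. The edge from vertex $a$ of layer $t$ to vertex $b$ of layer $t+1$ is *open* if

$$
x_{t,\,j,\,(a+Qb)\bmod p_j}=1\quad\text{for all } j=1,\dots,L.
$$

A *cycle* is a sequence $v=(v_1,\dots,v_r)$ with one vertex in each layer and $v_1<Q_0$. Its term $T_v$ is the indicator that all $r$ edges $(v_t,v_{t+1})$ are open. The *cycle function* is $f_{n,r}=\mathbf 1\{\sum_vT_v\ge1\}$.

Each term contains exactly $w$ variables, and there are $Q_0Q^{r-1}$ terms. Hence

$$
\lambda=Q_0/Q=\lambda_0+O(n^{-2}).
$$

Let $M_t$ be the $Q\times Q$ Boolean matrix of open edges leaving layer $t$. Then $f_{n,r}$ is the OR of the first $Q_0$ diagonal entries of the Boolean product $M_1\cdots M_r$. Multiplying along a balanced binary tree gives a monotone circuit of size $O(rQ^3)=O(n^{6.5})$ and depth $O(\log^2n)$. This circuit can be written down in polynomial time.

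**Lemma 1 (Overlaps).** *For the cycle function, $\eta=o(1)$ and*

$$
R\le\lambda_0^2\Big(e^{(1+1/r+o(1))\xi}-1\Big)+o(\xi).
$$

The proof is in Appendix A.1. The idea is that a second cycle can follow the first for a while and then make a detour. To rejoin the first cycle, it must hit one vertex out of $Q$, and this makes all such pairs negligible. Pairs with no common edge overlap like random sets.

Lemma 1 gives $R=O(\xi)$. Since $2^{-w}\le n^{-4}$ and $\xi\ge1/n$, inequality (5.1) now gives

$$
h=e^{-\lambda_0}+O(\xi). \tag{5.5}
$$

## 6 Proof of the Main Results

Throughout this section, $\lambda_0=\ln2$.

### 6.1 Proof of Theorem 1

The proof has three steps: (i) proving the lower bound; (ii) choosing the width of the cycle function; and (iii) making the function exactly balanced.

**Step (i).** Let $f$ be monotone, and suppose first that $\varepsilon\le1/4$. Then $\rho\ge1/2$ and $\ln(1/\rho)\le4\varepsilon$, so Proposition 1 gives

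$$
z\ln z\le3u. \tag{6.1}
$$

Either $z\le\sqrt{2+u}$, or else (6.1) gives $z\le6u/\ln(2+u)$. In both cases $z=O\big((1+u)/\ln(2+u)\big)$. Thus $\mathsf{Stab}_\rho[f]=z^{-2}=\Omega(g(u))$.

Now let $\varepsilon>1/4$, so that $g(u)=O(\ln^2(n+1)/n)$. If $\mathsf{Var}(F)\le1/2$, then $\mathsf{Stab}_\rho[f]\ge\mathsf E[F]^2\ge1/2$, which suffices. Otherwise we use the theorem of Kahn, Kalai and Linial (1988): for an absolute constant $c_0>0$, every Boolean function satisfies

$$
\sum_i\mathsf{Inf}_i[f]^2\ge c_0\,\mathsf{Var}(F)^2\,\frac{\ln^2n}{n}.
$$

For $n\ge2$, the first inequality in (4.3) then gives $\mathsf{Stab}_\rho[f]=\Omega(\rho\,g(u))$. For $n=1$, the only nonconstant monotone function is $x_1$, whose stability is $\rho$.

**Step (ii).** Suppose that $\varepsilon\le1/4$ and $u\ge u_0$, where $u_0$ is a large absolute constant. Then $n\ge16u_0^2$ is large as well. Define

$$
w^*=\frac{2\ln u}{\varepsilon}=2\sqrt n\,\frac{\ln u}{u}.
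$$

The function $(\ln u)/u$ decreases on $[e,\infty)$, and $u\le\sqrt n/4$. Hence $w^*\ge8\ln(\sqrt n/4)>L$. Choose an integer $r$ with

$$
w^*\le w=rL\le w^*+2L. \tag{6.2}
$$

Then $r\ge2$ and $w\le3w^*\le\sqrt n/2$, so (5.3) holds. Moreover,

$$
(1-\varepsilon)^w\le e^{-\varepsilon w}\le u^{-2},\qquad \xi\le36\,(\ln u)^2/u^2 .
$$

We have $R=O(\xi)$ by Lemma 1, and $(1-2h)^2=O(\xi^2)$ by (5.5). So (5.2) gives, for an absolute constant $C_1$,

$$
\mathsf{Stab}_\rho[f_{n,r}]\le C_1\,g(u). \tag{6.3}
$$

**Step (iii).** Keep $\varepsilon\le1/4$ fixed. By induction on $n$, we construct a balanced monotone function with stability at most $C_2\,g(u)$.

Choose an absolute constant $u_1\ge\max\{\sqrt5\,u_0,1\}$ such that $5C_1g(u)\le1/10$ for all $u\ge u_1$. Then choose $C_2\ge15C_1/2$ such that $C_2\,g\ge1$ on $[0,u_1]$. If $u\le u_1$, the function $x_1$ suffices.

If $u>u_1$, then $n\ge16$. Split the variables into two sets of size $n_1=\lfloor n/4\rfloor\ge n/5$ and a third set of size $n-2n_1\ge n/2$. On these sets we place three $\pm1$-valued monotone functions:

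- $A$ is the cycle function of Step (ii) on $n_1$ variables. Write $a=\mathsf E[A]$, and let $s$ be its stability.
- $B$ is the dual of $A$, obtained by negating the output and all inputs. Its circuit is that of $A$ with AND and OR exchanged. It has mean $-a$ and stability $s$.
- $G$ is the balanced function supplied by the induction. Let $s'$ be its stability.

By (2.1) and (6.3), we have $a^2\le s\le5C_1g(u)\le1/10$ and $s'\le2C_2g(u)$. Take the majority of the three functions:

$$
F=\frac{A+B}{2}+G\,\frac{1-AB}{2}.
$$

This function is monotone. Since $A,B,G$ are independent and $\mathsf E[G]=0$, it is balanced, and

$$
\mathsf E[F(x)F(y)]=\frac{s-a^2}{2}+s'\,\frac{1+2a^2+s^2}{4}\le\frac s2+\frac{s'}3\le\Big(\frac{5C_1}{2}+\frac{2C_2}{3}\Big)g(u)\le C_2\,g(u).
$$

This completes the induction. The number of variables shrinks geometrically along the recursion, so the circuit has size $O(n^7)$ and depth $O(\log^2n)$. As $\rho\ge1/2$, the upper bound of Theorem 1 follows for $\varepsilon\le1/4$.

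For $\varepsilon>1/4$, use the function built for noise rate $1/4$. It is balanced and $\rho<1/2$, so (4.1) gives $\mathsf{Stab}_\rho\le2\rho\,\mathsf{Stab}_{1/2}$. By (2.1), this is at most $2\rho C_2\,g(\sqrt n/4)\le8C_2\,\rho\,g(u)$. ∎

### 6.2 Proof of Theorem 2

As $\varepsilon\to0$, the quantity $\theta$ of Proposition 1 equals $(1+o(1))u$. Since $u\to\infty$, the inequality $z\ln z\le\theta$ gives $z\le(1+o(1))\,u/\ln u$. This is the lower bound.

For the upper bound, use the cycle function with the width in (6.2). We first check that $w^*/L\to\infty$. If $\varepsilon\ge n^{-1/4}$, then $w^*\ge(\ln n)/(2\varepsilon)$. Otherwise $w^*\ge2n^{1/4}$, because $u\ge e$. It follows that $r\to\infty$, $w=(1+o(1))w^*$, and

$$
\xi=(4+o(1))(\ln u)^2/u^2\to0 .
$$

Lemma 1 now gives $R\le(\lambda_0^2+o(1))\xi$, while $(1-\varepsilon)^w\le u^{-2}=o(\xi)$. By (5.2) and (5.5),

$$
\mathsf{Stab}_\rho[f_{n,r}]-(1-2h)^2\le\big(4e^{-2\lambda_0}\lambda_0^2+o(1)\big)\,\xi. \tag{6.4}
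$$

With $\lambda_0=\ln2$, we have $(1-2h)^2=O(\xi^2)$, and the right side of (6.4) is $(4\ln^22+o(1))(\ln u)^2/u^2$. ∎

### 6.3 Additional Remarks

**Remark 1.** The derivation of (6.4) does not use the value of $\lambda_0$. It holds for every fixed $\lambda_0\in(0,\ln2]$.

**Remark 2.** Bshouty and Tamon (1996) showed that a monotone function has most of its Fourier weight on degrees $O(\sqrt n)$. This order cannot be lowered for explicit polynomial-size monotone circuits. Apply Theorem 1 with a large constant $u$, and let $k=\sqrt n/(4u)$. Once $\varepsilon\le1/4$, we have $\rho^{-k}\le e$, and (4.1) gives

$$
\sum_{|S|\le k}\hat F(S)^2\le eC\,g(u).
$$

The right side can be made as small as we like.

## 7 Rare Events

So far the mean of the function has been free, and the best choice is close to $1/2$. We now prescribe the probability of the outcome $1$ and minimize the covariance

$$
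\mathsf{Cov}_\rho[f]=\mathsf{Stab}_\rho[f]-\mathsf E[F]^2 .
$$

**Proposition 3.** *Fix $\mu\in(0,1/2]$, and let $\varepsilon\to0$ and $u\to\infty$. Every sequence of monotone functions with $\mathsf P(f=1)\to\mu$ satisfies*

$$
\mathsf{Cov}_\rho[f]\ge(1-o(1))\,\big(4\mu(1-\mu)\big)^2\,(\ln u)^2/u^2 .
$$

*There are cycle functions with $\mathsf P(f=1)\to\mu$ and*

$$
\mathsf{Cov}_\rho[f]\le(1+o(1))\,\Big(4(1-\mu)\ln\frac1{1-\mu}\Big)^2\,(\ln u)^2/u^2 .
$$

*Proof.* The upper bound is (6.4) with $\lambda_0=-\ln(1-\mu)$, and (5.5) gives the mean.

For the lower bound, put $\nu=\mathsf{Var}(F)=4\mu(1-\mu)+o(1)$ and $z=(\nu/\mathsf{Cov}_\rho[f])^{1/2}$. Jensen's inequality over the nonempty sets in (4.1) gives $z^{-2}\ge\rho^{I/\nu}$. As in (4.3), we also have $\nu z^{-2}\ge\rho I^2/n$. Together these imply $z\ln z\le\theta/\sqrt\nu$. Hence $z\le(1+o(1))\,u/(\sqrt\nu\ln u)$, which is the claim. ∎

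The ratio of the two constants is $\big(\ln(1-\mu)/\mu\big)^2=1+O(\mu)$. The cycle function is therefore asymptotically optimal, including the leading constant, as the event becomes rare.

## 8 Conclusion

We have determined, up to an absolute constant, how unstable a monotone function can be at every noise rate. Requiring the function to be explicit, balanced and computable by a polynomial-size monotone circuit costs only a constant factor.

Two questions remain. The first is the leading constant in Theorem 2. We expect the upper value $4\ln^22$ to be correct, but we have not proved it. The second is whether the optimal stability can be attained by explicit monotone circuits of logarithmic depth.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

*Influences.* The variable $x_{t,j,s}$ occurs in $T_v$ exactly when $v_t+Qv_{t+1}\equiv s\pmod{p_j}$. Since $r\ge2$, at least one of $v_t,v_{t+1}$ ranges over a full layer. With the other vertices fixed, the congruence allows at most $Q/p_j+1$ values of that vertex, because $Q$ is invertible modulo $p_j$. Thus the variable occurs in at most a fraction $1/p_j+1/Q$ of the terms. The bound $\partial_if\le\partial_iN$ then gives

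$$
\eta\le2\lambda\max_j\,(1/p_j+1/Q)=o(1).
$$

*Shared variables.* For $S\subseteq\{1,\dots,L\}$, let $P_S=\prod_{j\in S}p_j$. For an integer $D$, define

$$
\gamma(D)=2^{\#\{j\,:\,p_j\mid D\}}=\sum_S\mathbf 1\{P_S\mid D\}.
$$

Fix a cycle $v$, and put

$$
D_t(a,b)=(a-v_t)+Q(b-v_{t+1}).
$$

The edges $(a,b)$ and $(v_t,v_{t+1})$ leaving layer $t$ share one variable for each $j$ with $p_j\mid D_t(a,b)$. Since $2^{-w}=Q^{-r}$, every cycle $v'$ satisfies

$$
\mathsf E[T_vT_{v'}]=2^{-w}\prod_{t=1}^r\frac{\gamma\big(D_t(v'_t,v'_{t+1})\big)}{Q}. \tag{A.1}
$$

We have $D_t(a,b)=0$ exactly when the two edges coincide. In that case the corresponding factor in (A.1) is $1$. Otherwise $0<|D_t(a,b)|<Q^2<4n^4$. Each prime exceeds $\sqrt n$, so for $n>16$ at most eight of them divide $D_t(a,b)$.

*Transfer matrices.* Define $K_t(a,b)=\gamma(D_t(a,b))/Q$ when $D_t(a,b)\ne0$, and $K_t(a,b)=0$ otherwise. Put

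$$
\alpha=\sum_{j=1}^L\frac1{p_j}+\frac{(L+1)^{16}}{Q}.
$$

By (5.4), $\alpha=(1+o(1))Lw/n=(1+o(1))\,\xi/r$. We claim that, for all $a,b,a'$,

$$
K_t(a,b)\le\frac{256}{Q},\qquad
\sum_{b}K_t(a,b)\le e^{\alpha},\qquad
\sum_bK_t(a,b)K_{t+1}(b,a')\le\frac{e^{3\alpha}}{Q}. \tag{A.2}
$$

The first bound holds because at most eight of the primes divide a nonzero $D_t(a,b)$.

For the second bound, only sets with $|S|\le8$ contribute to $\gamma$, and there are at most $(L+1)^8$ such sets. The condition $P_S\mid D_t(a,b)$ confines $b$ to one residue class modulo $P_S$. Therefore

$$
\sum_bK_t(a,b)\le\frac1Q\sum_{|S|\le8}\Big(\frac Q{P_S}+1\Big)\le\prod_j\Big(1+\frac1{p_j}\Big)+\frac{(L+1)^8}{Q}\le e^\alpha .
$$

For the third bound, the conditions $P_S\mid D_t(a,b)$ and $P_{S'}\mid D_{t+1}(b,a')$ together confine $b$ to at most one residue class modulo $P_{S\cup S'}$. So the sum is at most

$$
\frac1{Q^2}\sum_{|S|,|S'|\le8}\Big(\frac Q{P_{S\cup S'}}+1\Big)\le\frac1Q\Big[\prod_j\Big(1+\frac3{p_j}\Big)+\frac{(L+1)^{16}}{Q}\Big]\le\frac{e^{3\alpha}}Q .
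$$

*Summing over the second cycle.* Let $Z(v)=2^w\sum_{v'\ne v}\mathsf E[T_vT_{v'}]$. We group the cycles $v'$ according to the set $E$ of layers $t$ at which $v$ and $v'$ use the same edge. Since $v'\ne v$, this is a proper subset of the layers.

If $E$ is empty, apply the second bound in (A.2) to the first $r-2$ matrices and the third bound to the last two. The contribution to $Z(v)$ is

$$
\sum_{a<Q_0}(K_1\cdots K_r)(a,a)\le Q_0\,e^{(r-2)\alpha}\,\frac{e^{3\alpha}}{Q}=\lambda e^{(r+1)\alpha}.
$$

If $E$ is nonempty, its complement consists of $k\ge1$ maximal cyclic intervals. At both ends of each interval, $v'$ agrees with $v$. We may drop the restriction $v'_1<Q_0$, as this only increases the sum. The sum over $v'$ then factors over the intervals.

An interval of $\ell$ edges contributes one entry of a product of $\ell$ consecutive matrices $K_t$. By the first two bounds in (A.2), that entry is at most $e^{(\ell-1)\alpha}\cdot256/Q$. There are at most $r^{2k}$ sets $E$ with $k$ intervals. Since $r\alpha=O(1)$ and $r^2\le n/4$, all nonempty sets $E$ together contribute at most

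$$
e^{r\alpha}\sum_{k\ge1}\Big(\frac{256\,r^2}{Q}\Big)^k=O\Big(\frac{r^2}{n^2}\Big)=o(\xi).
$$

Thus $Z(v)\le\lambda e^{(r+1)\alpha}+o(\xi)$, uniformly in $v$. There are $\lambda2^w$ cycles, so

$$
R=2^{-w}\sum_vZ(v)-\lambda(\lambda-2^{-w})\le\lambda^2\big(e^{(r+1)\alpha}-1\big)+o(\xi),
$$

where we used $2^{-w}\le n^{-4}=o(\xi)$. Finally, $(r+1)\alpha=(1+1/r+o(1))\xi$ and $\lambda=\lambda_0+O(n^{-2})$. This proves the lemma. ∎

### A.2 Proof of Corollary 1

The inequality $\mathsf{NS}_\varepsilon[f]\ge\frac12-\delta$ is equivalent to $\mathsf{Stab}_\rho[f]\le2\delta$.

Suppose that it holds for a monotone $f$ at a rate $\varepsilon\le1/4$. Then $z\ge(2\delta)^{-1/2}$. Since $\ln(1/(2\delta))\ge\frac12\ln(1/\delta)$ for $\delta\le1/4$, inequality (6.1) gives $u\ge\ln(1/\delta)/(17\sqrt\delta)$. That is, $\varepsilon\ge\varepsilon_\delta/17$. Any $c'\le1/17$ therefore gives the first assertion.

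For the second assertion, take $u=C'\ln(1/\delta)/\sqrt\delta$. Then $2+u\le(2+C')\delta^{-3/2}$, and so

$$
g(u)\le\delta\left(\frac{\ln(2+C')+3/2}{C'}\right)^2 .
$$

Choose $C'$ large enough that $C\,g(u)\le2\delta$. Then choose $c'\le1/17$ with $c'C'<1/2$, and apply Theorem 1. ∎

### A.3 Proof of Corollary 2

Take $\lambda_0=\ln2$ and $r=\lfloor\kappa\sqrt n/L\rfloor$, where $\kappa$ is a small positive rational constant. Then $\xi\le\kappa^2$. By (5.5), we can choose $\kappa$ so that $\mathsf P(N\ge1)\ge0.499$ for all large $n$.

Since $\mathsf E[N]\ge2\,\mathsf P(N\ge1)-\mathsf P(N=1)$, we obtain

$$
\mathsf P(N=1)\ge0.998-\ln2-o(1)>0.3 .
$$

When exactly one term holds, each of its $w=(\kappa-o(1))\sqrt n$ variables is pivotal. ∎
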